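\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Waf}{W_{\mathrm{af}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Strong}{Strong}

\title{Equivariant $K$-theoretic Pieri rule for the affine flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a manifestly positive Pieri rule for the torus-equivariant $K$-theory of the affine flag variety of type $A$. It holds for every Pieri element and for the full torus, including loop rotation. We also prove a positive Pieri rule in equivariant cohomology, in terms of strong strips, for affine types $A$ and $C$. Its non-equivariant limit in type $A$ is the rule conjectured by Lam, Lapointe, Morse and Shimozono and proved by Lee.
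\end{abstract}
\maketitle

\section{Introduction}

Affine Schubert calculus describes the cohomology theories of affine Grassmannians and affine flag varieties through the combinatorics of affine Weyl groups. Lam, Lapointe, Morse and Shimozono \cite{LLMS10} found a Pieri rule for the cohomology of the affine Grassmannian of $SL(n)$ in terms of Bruhat chains called strong strips. They conjectured that it extends to the affine flag variety. Lee \cite{Lee17} proved this by matching cap products with the Pieri operators of Berg, Saliola and Serrano \cite{BSS14}.

In equivariant $K$-theory, Baldwin and Kumar \cite{BK17} proved that the structure constants of any symmetrizable Kac--Moody flag variety have predictable signs. Lenart and Shimozono \cite{LeSh14} gave cancellation-free Chevalley rules in that generality. For the finite flag variety of type $A$, the Pieri rule is known in cohomology \cite{Sot96}, in equivariant cohomology \cite{Rob02} and in $K$-theory \cite{LeSo07}. It was recently obtained in equivariant $K$-theory, with its quantum deformation, by Fan, Guo, Li and Xiong \cite{FGLX26}, by Naito, Nguyen and Sagaki \cite{NNS26}, and by Samuel \cite{Sam26}. Lam and Shimozono \cite{LaSh12} and Brahma \cite{Bra26} gave equivariant Pieri rules for a different product, the Pontryagin product on the ($K$-)homology of the affine Grassmannian. We know of no earlier equivariant or $K$-theoretic Pieri rule for the cup product on the affine flag variety.

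In this paper we prove such a rule. The affine Weyl group $\Waf$ of type $A$ or $C$ acts on $\Z$. For $a\in\Z$, let $s_a$ be the simple reflection exchanging $a$ and $a+1$, and let $\alpha_a=\eps_a-\eps_{a+1}$ be its root (see Section \ref{prelim}). The \emph{Pieri elements} are
\[\rho^l_m=s_{l+m-1}\cdots s_{l+1}s_l,\qquad \rho_m=\rho^0_m.\]
We work equivariantly for the maximal torus of the Kac--Moody group, and write
\[\cO^r\cO^v=\sum_w k^w_{r,v}\cO^w,\qquad \xi^r\xi^v=\sum_w p^w_{r,v}\xi^w\]
for the products of Schubert structure sheaves and of Schubert cohomology classes.

A set $X\subset\Z$ has \emph{index} $k$ if $X=\{x_{k+1}<x_{k+2}<\cdots\}$ with $x_j=j$ for all large $j$. For such a set and for $x\notin X$, put
\[\beta(X)=\sum_{j>k}(\eps_{x_j}-\eps_j),\qquad \gamma_X(x)=\eps_x-\eps_{k+\#\{x'\in X\,:\,x'<x\}}.\]
Since $x_j\le j$ for all $j$, both are nonnegative sums of simple roots.

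\subsection{Strong spirals}
Let $\Waf$ be the affine symmetric group of period $n\ge2$. A \emph{bead set} is obtained from $\Z_{\le0}$ by removing finitely many elements and adding equally many. A \emph{spiral} $S$ from $w$ to $v$ consists of integers $c_a,e_a$ and bead sets $I_a$, for $a\in\Z$, with the following properties.
\begin{enumerate}
\item For each $a$, either $e_a=c_a$ and $I_a=I_{a-1}$, or there is an \emph{exchange} at $a$, meaning that $c_a\notin I_{a-1}$, $e_a\in I_{a-1}$ and $I_a=(I_{a-1}\setminus\{e_a\})\cup\{c_a\}$.
\item $c_{a+n}=e_a+n$ for all $a$.
\item $I_a=\Z_{\le0}$ for $|a|\gg0$, $c_a=w^{-1}(a)$ for $a\ll0$, and $c_a=v^{-1}(a)$ for $a\gg0$.
\end{enumerate}
In other words, one reads the periodic word $w^{-1}$ from left to right. Each letter may be traded for a bead, and the change is repeated periodically. The spiral is \emph{strong} if for every $a$
\[e_a\ge\max I_{a-1}\qquad\text{or}\qquad \Z_{\le e_a}\subset I_{a-1}.\]
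Put $P(S)=\{a: e_a\notin I_{a-1}\}$ and $U(S)=\{a:c_a<e_a\}$. These sets are disjoint. If $v\ne w$, the last exchange lies in $U(S)$, and we put $a_*=\max U(S)$.

\begin{thm}\label{main}
In type $A$, for all $m\ge1$ and all $v\ne w$ in $\Waf$,
\[
(-1)^{\ell(w)-\ell(v)-m}\,k^w_{\rho_m,v}
=\sum_{S,M}e^{-\beta(M\cup\{a_*\})}\prod_{x\in P(S)\setminus M}\bigl(e^{-\gamma_M(x)}-1\bigr)\prod_{\substack{x\in U(S)\setminus M\\ x\neq a_*}}e^{-\gamma_M(x)}.
\]
Here $S$ runs over the strong spirals from $w$ to $v$, and $M$ runs over the subsets of $(P(S)\cup U(S))\setminus\{a_*\}$ of index $m$. Only finitely many terms are nonzero.
\end{thm}

Every term is a polynomial in the $e^{-\alpha_i}-1$ with nonnegative coefficients, so the formula exhibits the positivity of \cite{BK17} without cancellation. The remaining constant $k^w_{\rho_m,w}$ is the restriction of $\cO^{\rho_m}$ to $w$, for which a positive formula is known \cite[Proposition 2.10]{LSS10a}. Dynkin diagram automorphisms give the rule for all $\rho^l_m$ and their inverses.

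\subsection{Strong strips}
Now let $\Waf$ have type $A$ or $C$, and fix $l\in\Z$. We write $w\overset{a}\to v$ if $v\lessdot w$ in Bruhat order and $w^{-1}(a)>l\ge v^{-1}(a)$. A \emph{strong strip} $S$ of length $k\geq0$ from $w$ to $v$ is a chain
\[w=w_0\overset{a_1}\longrightarrow w_1\overset{a_2}\longrightarrow\cdots\overset{a_k}\longrightarrow w_k=v,\qquad a_1>a_2>\cdots>a_k.\]
In type $A$ with $l=0$ this is the definition in \cite{Lee17}. Let $P(S)$ be the set of $a\notin\{a_1,\dots,a_k\}$ such that $w_j^{-1}(a)>l$, where $j=\#\{i:a_i>a\}$.

\begin{thm}\label{coh}
In types $A$ and $C$, for all $l\in\Z$, $m\ge1$ and $v,w\in\Waf$,
\[p^w_{\rho^l_m,v}=\sum_{S,M}\ \prod_{x\in P(S)\setminus M}\gamma_M(x).\]
Here $S$ runs over the strong strips from $w$ to $v$, and $M$ runs over the subsets of $P(S)$ of index $l+m$. If $m=\ell(w)-\ell(v)$, the sum is the number of strong strips from $w$ to $v$.
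\end{thm}

In type $A$, the last assertion is the main theorem of \cite{Lee17}. In type $C$ we believe that it is new. For finite isotropic flag manifolds, Bergeron and Sottile \cite{BS02} treated the maximal isotropic special classes non-equivariantly. We do not obtain a $K$-theoretic rule in type $C$, and we do not treat types $B$ and $D$.

The closest work to Theorem \ref{main} is \cite{FGLX26}. There a product of local weights of the same kind is shown to satisfy the left Demazure recursion, and the quantum rule comes from closing the diagram up on a cylinder. In the affine case we let the auxiliary line wind around the cylinder infinitely often. The intermediate words are then no longer permutations, and a coefficient is a sum of many terms whose finiteness and signs need proof. Our weights are those of an exterior power of Jimbo's $R$-matrix \cite{Jim86}; see \cite{ABW23} for related fermionic models. The final interpolation step is analogous to the lattice paths of \cite{Sam26}.

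Section 2 fixes notation and proves a lemma on Bruhat covers. Section 3 reduces both theorems to commutation formulas in Hecke algebras. Section 4 studies the lengths and signs of spirals. Theorem \ref{main} is proved in Section 5, and Theorem \ref{coh} in Section 6. Section 7 gives applications.

\section{Preliminaries}\label{prelim}

We write $[\,\cdot\,]$ for the indicator of a statement.

\subsection{Affine Weyl groups}
Fix $n\ge2$. In type $A_{n-1}^{(1)}$, $s_a$ exchanges $b$ and $b+1$ for all $b\equiv a \pmod n$. In type $C_n^{(1)}$, it does so for all $b\equiv\pm a\pmod{2n}$. In both cases the $s_a$ generate $\Waf$, and $s_a\ne s_{a+1}$.

Take the lattice with basis $\eps_1,\dots,\eps_n,\delta$. Put $\eps_{a+n}=\eps_a-\delta$ in type $A$. Put $\eps_{1-a}=-\eps_a$ and $\eps_{a+2n}=\eps_a-\delta$ in type $C$. The group acts by $w\eps_a=\eps_{w(a)}$ and $w\delta=\delta$, and $s_a$ is the reflection in the simple root $\alpha_a=\eps_a-\eps_{a+1}$.

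We call $w^{-1}(a)$ the \emph{color} of $w$ at the \emph{site} $a$. Considering the sign of $w^{-1}\alpha_a$ gives
\begin{equation}\label{ascent}
s_aw>w\iff w^{-1}(a)<w^{-1}(a+1).
\end{equation}
For every $x$, the set $w(\Z_{>x})$ has index $x$. In type $A$, $\Waf$ consists of the bijections with $w(a+n)=w(a)+n$ and $\sum_{a=1}^n(w(a)-a)=0$, and $\ell(w)$ counts inversions up to translation by $n$. See \cite{BB05}.

\subsection{Bruhat covers}
\begin{lem}\label{rect}
Let $v\lessdot w$, and suppose that the reflection $wv^{-1}$ exchanges the sites $a<b$. Then its root is $\eps_a-\eps_b$, and $h=w^{-1}(a)$ is greater than $c=w^{-1}(b)$. For $a<x<b$, the colors $w^{-1}(x)$ and $v^{-1}(x)$ are both less than $c$ or both greater than $h$.
\end{lem}
\begin{proof}
Write $w=w_1sw_2$ and $v=w_1w_2$ with $s$ simple and both products length-additive. By \eqref{ascent}, $w_1$ and $w_2^{-1}$ are increasing on every orbit of $s$. So there is an orbit $\{p,p+1\}$ with $a=w_1(p)$ and $b=w_1(p+1)$, and $c=w_2^{-1}(p)<w_2^{-1}(p+1)=h$. This gives the first two claims.

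By \eqref{ascent}, two colors that are out of order stay so under length-increasing left multiplication. Hence no pair $r<r'$ is inverted by both $w_1$ and $w_2^{-1}$. Let $O$ be the $s$-orbit of $w_1^{-1}(x)$. Both colors at $x$ lie in $w_2^{-1}(O)$. If $O$ lies to the left of $p$, then $r=\max O$ has $w_1(r)\ge x>w_1(p)$, so $w_2^{-1}(r)<c$. Otherwise $O$ lies to the right of $p+1$. Then $r=\min O$ has $w_1(r)\le x<w_1(p+1)$, so $w_2^{-1}(r)>h$.
\end{proof}

\subsection{Infinite products}
Let $t,u$ be indeterminates fixed by $\Waf$. Put $y_a=e^{-\eps_a}$ and $z_a=uy_a$. We use the formal products
\[\Omega=\prod_{a\le0}(1-tz_a)\prod_{a>0}(1-z_a),\qquad H_j=\prod_{a>j}(u+\eps_a).\]
To give them a meaning, adjoin $\Omega$ (respectively $H_0$) as an indeterminate to the field of rational functions in $t,u$ and the $y_a$ (respectively in $u$ and the $\eps_a$). Call the resulting field $\F$. A product that differs from the adjoined one in finitely many factors is an element of $\F$. Each $w$ changes the sign condition $a>0$ for only finitely many $a$, so $\Waf$ acts on $\F$ by permuting the variables in the factors.

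At $t=0$ we also put
\[N_j=\prod_{a>j}(1-z_a),\qquad \Phi_j=z_jN_j,\]
so that $\Omega=N_0$. Comparing poles and degrees in $u$ shows that $N_0$ and the $\Phi_j$, $j\in\Z$, are linearly independent over the rational functions in the $y_a$. Likewise the $H_j$ are linearly independent over the rational functions in the $\eps_a$.

\section{Hecke algebras and affine flag varieties}

\subsection{Definition}
In the twisted group algebra $\bigoplus_w\F w$, where $wf=(w\cdot f)w$, put
\[T_i=ts_i+(1-t)\frac{1}{1-e^{-\alpha_i}}(s_i-1),\qquad A_i=\frac1{\alpha_i}(s_i-1)\]
in $K$-theory and in cohomology respectively. These elements satisfy the braid relations, $(T_i-t)(T_i+1)=0$ and $A_i^2=0$. The products $T_w$, respectively $A_w$, along reduced words form an $\F$-basis. For $f\in\F$ we have
\begin{equation}\label{bern}
T_if=(s_i\cdot f)T_i+(1-t)\frac{s_i\cdot f-f}{1-e^{-\alpha_i}},\qquad A_if=(s_i\cdot f)A_i+\frac{s_i\cdot f-f}{\alpha_i}.
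\end{equation}
Our $A_i$ is the negative of that in \cite{Lee17}. This multiplies equivariant structure constants by $(-1)^{\deg}$.

\subsection{Structure constants}
Put $t=0$. By the work of Kostant and Kumar \cite{KK86,KK90} (see also \cite{KS09,LSS10a}), the restrictions of the Schubert classes to fixed points are given by
\[x=\sum_v\cO^v(x)T_v,\qquad x=\sum_v\xi^v(x)A_v\qquad(x\in\Waf),\]
and classes multiply pointwise. Our convention for characters is $\cO^{s_i}(s_i)=1-e^{-\alpha_i}$.

\begin{prop}\label{gen}
In type $A$ with $t=0$,
\[T_wN_0=N_0T_w+\sum_v\sum_{m\ge1}k^w_{\rho_m,v}\Phi_mT_v.\]
In types $A$ and $C$,
\[A_wH_l=\sum_v\sum_{m\ge0}p^w_{\rho^l_m,v}H_{l+m}A_v.\]
\end{prop}
\begin{proof}
Write $T_w=\sum_xg_xx$, so that $\sum_xg_x\cO^{w'}(x)=\delta_{ww'}$. For $f\in\F$,
\[T_wf=\sum_xg_x(x\cdot f)x=\sum_{x,r,v}g_x\cO^r(x)\cO^v(x)(T_r\cdot f)T_v=\sum_{r,v}k^w_{r,v}(T_r\cdot f)T_v.\]
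The same holds for $A_w$. It remains to find $T_r\cdot N_0$ and $A_r\cdot H_l$.

The element $\rho^l_m$ has color $l$ at the site $l+m$. Its color at $l+m+1$ exceeds $l$, since each generator moves an integer by at most one. So $\ell(\rho^l_m)=m$ by \eqref{ascent} and induction. The products $N_j$ and $H_j$ are fixed by every simple reflection except $s_j$, and $\Phi_j$ is fixed by all except $s_{j-1}$ and $s_j$. Moreover
\[T_0\cdot N_0=\Phi_1,\qquad T_j\cdot\Phi_j=\Phi_{j+1},\qquad A_j\cdot H_j=H_{j+1}.\]
Since $s_{m-1}\rho_m<\rho_m$, induction on $\ell(r)$ shows that for $r\ne\id$ we have $T_r\cdot N_0=\Phi_m$ if $r=\rho_m$, and $T_r\cdot N_0=0$ if $r$ is not of this form. Similarly $A_r\cdot H_l=H_{l+m}$ if $r=\rho^l_m$, and it vanishes otherwise.
\end{proof}

\section{Spirals}

In Sections 4 and 5 the type is $A$. For a bead set $I$ put
\[\nu_I(x)=\#\{i\in I:i>x\}+\min(x,0).\]
For $x\le0$ this equals $\#\{i\notin I:i\le x\}$. Hence $\nu_I\ge0$, and a spiral is strong exactly when $\nu_{I_{a-1}}(e_a)=0$ for all $a$.

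For a spiral $S$, let $d(S)$ be the index of $P(S)$. Let $\eta_a$ be the number of elements of $I_{a-1}$ strictly between $c_a$ and $e_a$.

\begin{lem}\label{len}
Let $S$ be a spiral from $w$ to $v$.
\begin{enumerate}
\item $S$ has at most $2(\ell(w)-\ell(v))$ exchanges.
\item $\sum_a\eta_a\equiv\ell(w)-\ell(v)-d(S)\pmod2$.
\item Only finitely many spirals start at $w$.
\end{enumerate}
\end{lem}
\begin{proof}
We use formal sums of points $(a,c)\in\Z^2$, the translation $\tau$ by $(n,n)$, and the symmetric $\tau$-invariant pairing
\[\langle(a,c),(a',c')\rangle=\sgn(a-a')\sgn(c-c').\]
Put
\[\Gamma_w=\sum_a(a,w^{-1}(a)),\qquad\Gamma_{\rm in}=\sum_a(a,c_a),\qquad\Gamma_{\rm out}=\sum_a(a,e_a),\]
and let $\mu=\Gamma_{\rm in}-\Gamma_{\rm out}$, a finite sum. The bead set returns to $\Z_{\le0}$, so over all exchanges the $c_a$ and the $e_a$ form the same multiset. Thus $\mu$ has total coefficient zero on every row and every column, and it pairs nontrivially with only finitely many points. The definition of a spiral gives
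\begin{equation}\label{graphs}
\Gamma_{\rm in}=\Gamma_w-\sum_{k>0}\tau^k\mu,\qquad \Gamma_{\rm out}=\Gamma_v+\sum_{k>0}\tau^{-k}\mu,\qquad\Gamma_w-\Gamma_v=\sum_{k\in\Z}\tau^k\mu.
\end{equation}
Since $\langle\mu,\tau^k\mu\rangle=\langle\mu,\tau^{-k}\mu\rangle$, we obtain $\langle\mu,\Gamma_{\rm in}+\Gamma_{\rm out}\rangle=\langle\mu,\Gamma_w+\Gamma_v\rangle$.

On the right, translate each term $(a,c_a)-(a,e_a)$ of $\mu$ to a site in $[1,n]$ and telescope. Writing $w_a=w^{-1}(a)$ and $v_a=v^{-1}(a)$, we get
\begin{multline*}
\sum_{a=1}^n\sum_{b\in\Z}\sgn(a-b)\bigl(\sgn(w_a-w_b)-\sgn(v_a-v_b)\bigr)\\
+\sum_{a=1}^n\sum_{b\in\Z}\sgn(a-b)\bigl(\sgn(w_a-v_b)-\sgn(v_a-w_b)\bigr).
\end{multline*}
The first sum is $-4(\ell(w)-\ell(v))$. The second vanishes, because its summand is periodic and antisymmetric in $(a,b)$.

On the left, $\langle\mu,(a,x)\rangle=-\sigma_{a-1}(x)-\sigma_a(x)$, where
\[\sigma_a(x)=\sum_{b\le a}\bigl(\sgn(c_b-x)-\sgn(e_b-x)\bigr)=\nu_{I_a}(x)+\nu_{I_a}(x-1)\ge0.\]
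Therefore
\begin{equation}\label{length}
4(\ell(w)-\ell(v))=\sum_a\bigl(\sigma_{a-1}(c_a)+\sigma_{a-1}(e_a)+\sigma_a(c_a)+\sigma_a(e_a)\bigr).
\end{equation}
In each summand the last two terms exceed the first two by $2\sgn(c_a-e_a)$. So every summand is nonnegative and every exchange contributes at least $2$. This proves (1).

For (2), write $I=I_{a-1}$. We have $\sigma_{a-1}(x)=2\nu_I(x)+[x\in I]-[x\le0]$ and
\[[c_a\in I]+[e_a\in I]+\sgn(c_a-e_a)=2[a\notin P(S)]-2[c_a<e_a].\]
By \eqref{graphs} and the vanishing row sums of $\mu$, both $\{a:c_a>0\}$ and $\{a:e_a>0\}$ have the same index as $w(\Z_{>0})$, namely $0$. Also $\sum_a([a\notin P(S)]-[a\le0])=d(S)$. So \eqref{length} becomes
\[\ell(w)-\ell(v)-d(S)=\sum_a\bigl(\nu_{I_{a-1}}(c_a)+\nu_{I_{a-1}}(e_a)-[c_a<e_a]\bigr).\]
By the definition of $\nu$, the summand is congruent modulo $2$ to $\eta_a+\min(c_a,0)-\min(e_a,0)$. The terms with minima sum to zero, and (2) follows.

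For (3), part (1) leaves finitely many choices of $v$. Fix one, and let $C$ bound all $|w_a-a|$ and $|v_a-a|$. The last equation of \eqref{graphs} gives
\[\sum_{k\in\Z}\nu_{I_{a+kn}}(x+kn)=\sum_{b\le a}\bigl([w_b>x]-[v_b>x]\bigr).\]
The right side vanishes for $|a-x|>C$. Since $\nu\ge0$, so does $\nu_{I_a}(x)$. Now $\nu_I(0)>0$ unless $I=\Z_{\le0}$. Hence $I_a=\Z_{\le 0}$ for $|a|>C$, and every $I_a$ agrees with $\Z_{\le0}$ outside $[-2C,2C+1]$. Finally, $w$ and the sets $I_a$ determine the spiral.
\end{proof}

\section{Transfer operators and the Pieri rule in $K$-theory}

Define $\wt(S)=\prod_a\wt_a\in\F$, where
\[\wt_a=t^{\nu_{I_{a-1}}(e_a)}\cdot\begin{cases}
1-z_a&\text{if }c_a=e_a\notin I_{a-1},\\
1-tz_a&\text{if }c_a=e_a\in I_{a-1},\\
(-1)^{\eta_a}(1-t)z_a^{[c_a<e_a]}&\text{if }c_a\ne e_a.
\end{cases}\]
Theorem \ref{main} will follow from the case $t=0$ of the next identity.

\begin{thm}\label{hecke}
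For every $w\in\Waf$,
\[T_w\Omega=\sum_v\sum_S\wt(S)\,T_v,\]
where $S$ runs over all spirals from $w$ to $v$.
\end{thm}

\subsection{The local relation}
Put $\kappa=1-t$. On subsets $I\subset\Z$ that are bounded above, let $\psi_c^*$ add and $\psi_c$ remove the element $c$, with the sign $(-1)^{\#\{i\in I:i>c\}}$. The result is zero if the operation is impossible. These operators satisfy the canonical anticommutation relations. Define
\[L_c^e(z)I=t^{\nu_I(e)}\bigl((1-z)\delta_{ce}+\kappa z^{[c\le e]}\psi_c^*\psi_e\bigr)I.\]
Then $L_{c_a}^{e_a}(z_a)I_{a-1}=\wt_a\, I_a$ in a spiral. We also apply this definition to one-element sets $I=\{h\}$, with $\nu_I(e)=[h>e]$.

On formal linear combinations of pairs of integers, define
\[T(c,c')=\begin{cases}(c',c)&\text{if }c<c',\\ t\,(c,c)&\text{if }c=c',\\ t\,(c',c)-\kappa\,(c,c')&\text{if }c>c'.\end{cases}\]
This is the standard Hecke action on a tensor square \cite{Jim86}. It satisfies $T^2=t-\kappa T$, and the braid relation on triples. Let $s$ exchange two variables $z_1,z_2$, and put $Df=(sf-f)/(1-z_1/z_2)$. Thus $Dz_1=z_2$ and $Dz_2=-z_2$. Extend $T$ to non-constant coefficients by
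\begin{equation}\label{semi}
\bT\bigl(f\,(c,c')\bigr)=(sf)\,T(c,c')+\kappa(Df)\,(c,c').
\end{equation}
Then $\bT^2=t-\kappa\bT$. A linear map $M$ commutes with $\bT$ if and only if
\[MT=T\,s(M)+\kappa D(M),\]
where $s$ and $D$ act on matrix entries.

\begin{lem}\label{ybe}
For bead sets $I$ and $J$, the linear map
\[(c,c')\longmapsto\sum_{e,e'}\bigl(\text{coefficient of $J$ in }L_{c'}^{e'}(z_2)L_c^e(z_1)I\bigr)\,(e,e')\]
commutes with $\bT$.
\end{lem}
\begin{proof}
The first operator changes $\nu_I(e')$ by $[c>e']-[e>e']$. Moving each $\psi^*$ to the left gives
\[L_{c'}^{e'}(z_2)L_c^e(z_1)I=t^{\nu_I(e)+\nu_I(e')}\Bigl(M_0+\sum_{g,h}M_{gh}\psi_g^*\psi_h+\kappa^2M_4\,\psi_{c'}^*\psi_c^*\psi_e\psi_{e'}\Bigr)I.\]
The scalars $M_0,M_{gh},M_4$ depend on $c,c',e,e'$ but not on $I$, and
\[M_0=(1-z_1)(1-z_2)\delta_{ce}\delta_{c'e'},\qquad M_4=t^{[c>e']-[e>e']}z_1^{[c\le e]}z_2^{[c'\le e']}.\]
The prefactor is symmetric in $e,e'$, so it commutes with $\bT$. We treat the three kinds of terms separately, as matrices from pairs $(c,c')$ to pairs $(e,e')$. The matrix $M_0$ is a symmetric function times the identity, so it commutes with $\bT$.

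For $M_{gh}$, take $I=\{h\}$ and $J=\{g\}$. The quartic term then vanishes, so it suffices to prove the lemma for one-element sets. Record $L_c^e(z)$ as a map from pairs (old bead, $c$) to pairs ($e$, new bead). It is then $(1-z)T+\kappa$. The two steps together act on triples by
\[M=\bigl((1-z_2)T_{23}+\kappa\bigr)\bigl((1-z_1)T_{12}+\kappa\bigr).\]
The braid and quadratic relations give
\begin{align*}
T_{12}\,s(M)-MT_{23}&=\kappa(1-z_2)(T_{12}^2-T_{23}^2)+\kappa^2(T_{12}-T_{23})\\
&=\kappa^2z_2(T_{12}-T_{23})=-\kappa D(M),
\end{align*}
as required.

The quartic term vanishes if $c=c'$ or $e=e'$. Fix $c<c'$ and $e<e'$. Up to a common constant, it is a map $Q$ from the span of $(c,c'),(c',c)$ to the span of $(e,e'),(e',e)$, with entries $\pm M_4$ and signs given by anticommutation. Write $\{f,g\}$ for $f\,(e,e')+g\,(e',e)$. There are six cases:
\[\begin{array}{c|c|c}
&Q(c,c')&Q(c',c)\\\hline
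e<e'<c<c'&\{t,\,-1\}&\{-t,\,1\}\\
e<c\le e'<c'&\{1,\,-z_1\}&\{-tz_2,\,1\}\\
c\le e<e'<c'&\{z_1,\,-z_1/t\}&\{-tz_2,\,z_2\}\\
e<c<c'\le e'&\{z_2,\,-z_1\}&\{-z_2,\,z_1\}\\
c\le e<c'\le e'&\{z_1z_2,\,-z_1/t\}&\{-z_2,\,z_1z_2\}\\
c<c'\le e<e'&\{z_1z_2,\,-z_1z_2/t\}&\{-z_1z_2,\,z_1z_2/t\}
\end{array}\]
By \eqref{semi}, $\bT\{f,g\}=\{t\,sg+\kappa Df,\ sf-\kappa\,sg+\kappa Dg\}$. In each row this sends $Q(c,c')$ to $Q(c',c)$. So $Q$ and $\bT$ commute on $(c,c')$. By the quadratic relation they also commute on $(c',c)=\bT(c,c')$.
\end{proof}

\subsection{Proof of Theorem \ref{hecke}}
A \emph{word} is any map $\mathbf c:\Z\to\Z$ with $\mathbf c(a+n)=\mathbf c(a)+n$. It need not be injective. On the $\F$-span of words, define $\bT_i$ by applying \eqref{semi} to the entries at the sites $a,a+1$, where $a\equiv i \pmod n$, and extending the result periodically. Here $s=s_i$ and $(z_1,z_2)=(z_a,z_{a+1})$. The operator does not depend on the choice of $a$. Identify $T_w$ with the word $w^{-1}$. By \eqref{ascent} and \eqref{bern}, $\bT_i$ restricts to left multiplication by $T_i$.

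Fix a large integer $K$. On the span of pairs (bead set, word), define
\[\cL_a(I,\mathbf c)=\sum_{e\ge-K}\bigl(L_{\mathbf c(a)}^e(z_a)I,\ \mathbf c^{a\to e}\bigr),\]
where $\mathbf c^{a\to e}$ has the entry $e+kn$ at each site $a+kn$ and agrees with $\mathbf c$ elsewhere. This sum is finite. If $s_i$ fixes $a$, then $\cL_a$ commutes with $\bT_i$. If $a\equiv i$, then $\cL_{a+1}\cL_a$ commutes with $\bT_i$ by Lemma \ref{ybe}. The cutoff is harmless, because $T$ preserves the multiset $\{e,e'\}$.

Let $[p,q]$ be an $s_i$-stable interval. Let $Z$ be the component of $\cL_q\cdots\cL_{p+1}\cL_p$ from the bead set $\Z_{\le0}$ to itself, multiplied by the $s_i$-invariant element
\[\prod_{a<p}(1-tz_a)\prod_{a>q}(1-z_a).\]
Then $Z$ is an operator on the span of words, and it commutes with $\bT_i$.

Consider a term of $Z(w^{-1})$. The letters removed in its exchanges and the letters inserted form the same multiset. So the final word has the same residues modulo $n$ on $[1,n]$ as $w^{-1}$, and the same sum. It is therefore $v^{-1}$ for some $v\in\Waf$, and the term is a spiral from $w$ to $v$. By Lemma \ref{len}(3), once $K$ and $[p,q]$ are large, every spiral starting at $w$ occurs exactly once, with its weight. Thus $Z(w^{-1})$ is the right side $Z_w$ of the theorem.

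Taking $K$ and $[p,q]$ large for both $w$ and $s_iw>w$ gives $Z_{s_iw}=T_iZ_w$. By Lemma \ref{len}(1), a spiral starting at the identity has no exchange, so $Z_{\id}=\Omega$. Hence $Z_w=T_w\Omega$. \qed

\subsection{Proof of Theorem \ref{main}}
The weights and the relations \eqref{bern} are polynomial in $t$, so we may put $t=0$ in Theorem \ref{hecke}. Only the strong spirals survive. Fix one from $w$ to $v\neq w$, and abbreviate $P=P(S)$, $U=U(S)$ and $d=d(S)$. By Lemma \ref{len}(2),
\begin{equation}\label{wt0}
\wt(S)=(-1)^{\ell(w)-\ell(v)-d}\prod_{x\in P}(1-z_x)\prod_{x\in U}z_x.
\end{equation}
We expand the product in the $\Phi_j$ using
\begin{align*}
(1-z_x)\Phi_j&=\frac{y_x}{y_{j-1}}\Phi_{j-1}+\Bigl(1-\frac{y_x}{y_j}\Bigr)\Phi_j,\\
z_x\Phi_j&=-\frac{y_x}{y_{j-1}}\Phi_{j-1}+\frac{y_x}{y_j}\Phi_j.
\end{align*}
Let $r=\max(\Z\setminus P)$. Start with $z_{a_*}N_r=(y_{a_*}/y_r)\Phi_r$, and multiply by the remaining factors in decreasing order of $x$. Let $M$ consist of $\Z_{>r}$ and the sites at which the first term is chosen. The result is a multiple of $\Phi_m$, where $m$ is the index of $M$.

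At a site $x$ where the second term is chosen, $j=m+\#\{x'\in M:x'<x\}$, so $y_x/y_j=e^{-\gamma_M(x)}$. The ratios in the first terms, together with $y_{a_*}/y_r$, have denominators $y_r,y_{r-1},\dots,y_m$. Their product is $e^{-\beta(M\cup\{a_*\})}$. We thus obtain the term of Theorem \ref{main} indexed by $(S,M)$, multiplied by
\[(-1)^{|P\setminus M|+|U\cap M|}=(-1)^{m-d}.\]
The sets $M$ that do not contain $\Z_{>r}$ contribute zero to the theorem, because $x=\max(\Z\setminus M)$ then lies in $P$ and has $\gamma_M(x)=0$. So only finitely many terms are nonzero. Comparing the coefficients of $\Phi_mT_v$ with Proposition \ref{gen} completes the proof. \qed

\section{Pieri operators and the Pieri rule for types $A$ and $C$}

Fix $l$, and call a color \emph{high} if it exceeds $l$ and \emph{low} otherwise. The operators in this section are $\F$-linear and are defined on the basis $\{A_w\}$. Let $\chi_a$ be the projection onto the span of those $A_w$ with a high color at $a$, and let $\bar\chi_a=1-\chi_a$. Put
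\[D_aA_w=\sum_{w\overset{a}\to v}A_v,\qquad\cL_a=\bar\chi_a+(u+\eps_a)\chi_a+D_a.\]

\begin{lem}\label{comm}
Left multiplication by $A_i$ commutes with $\cL_a$ if $s_i$ fixes $a$. It commutes with $\cL_a\cL_{a+1}$ if $s_i=s_a$.
\end{lem}
\begin{proof}
Let $A$ be the linear map $A_w\mapsto A_iA_w$, and let $\partial f=(s_i\cdot f-f)/\alpha_i$. By \eqref{bern}, a linear map $M$ commutes with left multiplication by $A_i$ if and only if $MA=A\,s_i(M)+\partial M$.

Let $\theta A_w$ be the sum of the $A_v$ with $v\lessdot w$ and $v\ne s_iw$. The lifting property of Bruhat order \cite[Proposition 2.2.7]{BB05} gives $\theta A=A\theta$. Also $\chi_aA=A\chi_{s_i(a)}$. So the operators $d_a=\bar\chi_a\theta\chi_a$ satisfy $d_aA=Ad_{s_i(a)}$. If $s_i$ fixes $a$, then $D_a=d_a$, and the first claim follows.

Now let $s_i=s_a$. Write $\chi=\chi_a$, $d=d_a$ and $\omega=\bar\chi+(u+\eps_a)\chi$, and use primes for the same objects at $a+1$. Then
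\[\cL_a=\omega+d+e,\qquad \cL_{a+1}=\omega'+d',\]
where $e$ sends $A_w$ to $A_{s_iw}$ if the colors at $a,a+1$ are high, low, and to zero otherwise. We have
\begin{gather*}
e\omega'=e,\qquad Ae=\chi\bar\chi',\qquad eA=\bar\chi\chi',\qquad A\,s_i(\omega)=\omega'A,\qquad A\,s_i(\omega')=\omega A,\\
\partial\omega=-\chi,\qquad\partial\omega'=\chi',\qquad\partial(\omega\omega')=\bar\chi\chi'-\chi\bar\chi'.
\end{gather*}
For $M=\cL_a\cL_{a+1}=\omega\omega'+\omega d'+d\omega'+dd'+e+ed'$, these identities give
\begin{equation}\label{defect}
MA-A\,s_i(M)-\partial M=\bigl([\omega,d']+[d,\omega']+[d,d']\bigr)A+[\chi',d],
\end{equation}
where the brackets denote commutators.

A cover counted by $d$ exchanges $a$ with a site $b>a+1$, and it exchanges a high color with a low one. By Lemma \ref{rect}, it does not change whether the color at $a+1$ is high. Hence $[\chi',d]=0$. It follows that $[d,\omega']=0$. Also $[\chi,d']A=A[\chi',d]=0$, so $[\omega,d']A=0$.

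It remains to show that $d'd$ and $dd'$ kill the image of $A$. So assume $w^{-1}(a)>w^{-1}(a+1)$. By Lemma \ref{rect}, after a step of $d$ the color at $a+1$ is low. Hence $d'dA_w=0$.

Suppose that $w\gtrdot x\gtrdot v$ contributes to $dd'A_w$. The first step exchanges $a+1$ with some $b'>a+1$, and the second exchanges $a$ with some $b>a+1$. Let
\[h=x^{-1}(a),\qquad c'=x^{-1}(a+1),\qquad c=x^{-1}(b),\qquad h'=x^{-1}(b')=w^{-1}(a+1).\]
The colors $h,h'$ are high and $c,c'$ are low. We apply Lemma \ref{rect} four times.
\begin{itemize}
\item The second step, at the site $a+1$, gives $c'<c$.
\item Since $c'<c<h'$, the first step gives $b>b'$.
\item The second step, at the site $b'$, gives $h'>h$.
\item Now $w^{-1}(a)>h'>h=x^{-1}(a)$. So the first step also exchanges $a$ with a site to the right of $a+1$. The color $h'=w^{-1}(a+1)$ lies strictly between the two exchanged colors, which is impossible.
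\end{itemize}
Thus $dd'A_w=0$, and \eqref{defect} vanishes.
\end{proof}

\begin{lem}\label{index}
If $S$ is a strong strip of length $k$, then $P(S)$ has index $l+k$.
\end{lem}
\begin{proof}
A step $w\overset{a}\to v$ preserves the number of high colors at the sites less than $a$. Otherwise it would exchange a high and a low color at sites $a'<a\le b'$. Here $b'\ne a$, because the color at $a$ decreases, and Lemma \ref{rect} at the site $a$ gives a contradiction.

Now let $a$ decrease from a large value $K$, performing the step marked $a$ on leaving the site $a$. The number of high colors at the sites $\le a$ starts at $K-l$ and ends at $0$. It drops by one exactly on leaving a mark or an element of $P(S)$. So $P(S)$ has $K-l-k$ elements that are at most $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coh}]
On the span of a finite Bruhat order ideal, $\cL_a$ acts as $1$ for $a\ll0$ and as $u+\eps_a$ for $a\gg0$. So $Z=\cdots\cL_{-1}\cL_0\cL_1\cdots$ is well defined. By Lemma \ref{comm} it commutes with left multiplication by every $A_i$, and $Z(1)=H_l$. Hence
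\[A_wH_l=Z(A_w)=\sum_v\sum_S\ \prod_{x\in P(S)}(u+\eps_x)\ A_v,\]
where $S$ runs over the strong strips from $w$ to $v$.

Expand each product as in the proof of Theorem \ref{main}, starting from $H_r$ with $r=\max(\Z\setminus P(S))$ and using
\[(u+\eps_x)H_j=H_{j-1}+(\eps_x-\eps_j)H_j.\]
The coefficient of $H_{l+m}$ is $\sum_M\prod_{x\in P(S)\setminus M}\gamma_M(x)$, summed over the subsets $M\subset P(S)$ of index $l+m$. Proposition \ref{gen} now gives the formula. If $m=\ell(w)-\ell(v)$, then Lemma \ref{index} forces $M=P(S)$.
\end{proof}

\section{Applications}

Setting all characters equal to $1$ in Theorem \ref{main} leaves only the sets $M$ that contain $P(S)$. This gives the following rule.

\begin{cor}\label{ordinary}
In the ordinary $K$-theory of the affine flag variety of type $A$, for $m\geq1$,
\[\cO^{\rho_m}\cO^v=\sum_{w\ne v}(-1)^{\ell(w)-\ell(v)-m}\sum_S\binom{|U(S)|-1}{d(S)-m}\,\cO^w,\]
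where $S$ runs over the strong spirals from $w$ to $v$.
\end{cor}

Schubert classes of the affine Grassmannian pull back to Schubert classes of the affine flag variety. So for Grassmannian $v$, Theorem \ref{main} is a Pieri rule for the equivariant $K$-cohomology of the affine Grassmannian. Likewise Corollary \ref{ordinary} is a Pieri rule for the affine stable Grothendieck polynomials of \cite{LSS10a}.

\begin{exa}
Let $n=2$, $w=s_0s_1s_0$ and $v=s_0$. There are three strong spirals from $w$ to $v$. We list their exchanges as $(a;c_a,e_a)$.
\[\begin{array}{l|c|c}
\text{exchanges}&P(S)&U(S)\\\hline
(-2;1,-4),\ (-1;-4,1),\ (1;3,0),\ (2;0,3)&\Z_{>2}&\{-1,2\}\\
(-2;1,0),\ (0;2,1),\ (3;0,2)&\{2\}\cup\Z_{>3}&\{3\}\\
(0;3,0),\ (2;2,3),\ (3;0,2)&\{-2\}\cup\Z_{>3}&\{2,3\}
\end{array}\]
Each has $d(S)=2$. By \eqref{wt0}, their weights at $t=0$ add up to
\[\bigl(z_{-1}z_2(1-z_3)+(1-z_2)z_3+(1-z_{-2})z_2z_3\bigr)N_3.\]
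Expanding $T_0T_1T_0N_0$ directly by \eqref{bern} gives the same coefficient of $T_0$. Non-equivariantly, $\cO^w$ has coefficient $3$ in $\cO^{\rho_2}\cO^{s_0}$ and coefficient $-2$ in $\cO^{s_0}\cO^{s_0}$.
\end{exa}

We turn to type $C$. Restricting Theorem \ref{coh} to the subgroup generated by $s_0,\dots,s_{n-1}$ gives an equivariant Pieri rule for the flag manifold of $Sp(2n)$, at every node of the Dynkin diagram.

For the affine group, take $l=0$. Let $\Strong_{w/v}(x)$ be the sum of the monomials $x_1^{m_1}x_2^{m_2}\cdots$ over all concatenations of strong strips of lengths $m_1,m_2,\dots$ leading from $w$ to $v$.

Lam, Schilling and Shimozono \cite{LSS10b} identified the cohomology of the affine Grassmannian of $Sp(2n)$ with a quotient of the ring of Schur $Q$-functions. The class $\xi^r$ corresponds to the type $C$ affine Stanley function $Q_r^{(n)}$, and the type $C$ $k$-Schur functions $P^{(n)}_r$ form the dual basis. Since $\rho_m$ has a single reduced word, their definition gives
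\[Q^{(n)}_{\rho_m}=\sum_{\lambda\vdash m,\ \lambda_1\le2n}2^{\ell(\lambda)}m_\lambda,\]
which is the image of the Schur $Q$-function $Q_m$. We obtain the type $C$ analogue of Lee's expansion of skew strong Schur functions \cite[Section 6]{Lee17}.

\begin{cor}
In type $C$,
\[\Strong_{w/v}=\sum_rp^w_{r,v}P^{(n)}_r,\]
summed over the Grassmannian elements $r$ of length $\ell(w)-\ell(v)$. In particular $\Strong_{w/v}$ is symmetric, and $P_w^{(n)}=\Strong_{w/\id}$ for Grassmannian $w$.
\end{cor}
\begin{proof}
By Theorem \ref{coh}, the coefficient of $x_1^{m_1}x_2^{m_2}\cdots$ in $\Strong_{w/v}$ is the coefficient of $\xi^w$ in $\xi^v\prod_i\xi^{\rho_{m_i}}$, computed in ordinary cohomology. Pairing with $\prod_iQ_{m_i}$ extracts the coefficient of this monomial. So the coefficient of $\xi^r$ in $\prod_i\xi^{\rho_{m_i}}$ is the coefficient of $x_1^{m_1}x_2^{m_2}\cdots$ in $P_r^{(n)}$.
\end{proof}

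Morse and Seelinger proposed a description of $P^{(n)}_w$ by strong marked tableaux on symmetric cores; see Fang and Gao \cite{FG26}. We have not compared their markings with ours.

\end{document}
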